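# A free decomposition of the Barratt-Eccles operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** — We prove that the Barratt-Eccles chain operad is obtained from the associative operad by freely adjoining an explicit set of simplices. It therefore maps, compatibly with the complete graph cells, to every cellular $E$-infinity operad that has an associative product. The surjection operad is one such target. We then determine all cellular operad retracts of the Barratt-Eccles operad. There is a smallest one, whose generators are Fox-Neuwirth cells. The surjection operad is not a retract.

Berger and Fresse showed in [BF2] that the surjection operad is a quotient of the Barratt-Eccles operad, and that the quotient map has a section in chain complexes which respects the cells. We improve this theorem in two ways. First, we replace the surjection operad by an arbitrary cellular $E$-infinity operad. Second, we find exactly the quotients for which the section can be an operad morphism. Both results come from a freeness property of the Barratt-Eccles operad.

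## §1. Results

**1.1) *The Barratt-Eccles operad*** — The ground ring is $\mathbb Z$. Operads are indexed by finite sets $I$ and, except in §6, have no component of arity $0$. For a non-empty subset $B\subset I$, the partial composite is written $\circ_B:\mathcal P(I/B)\otimes\mathcal P(B)\to\mathcal P(I)$. We call $B$ *proper* if $2\le |B|<|I|$. The associative operad $\mathcal A$ is spanned by linear orders, and $\mathcal C$ is the commutative operad.

A $d$-simplex of $\mathcal W(I)$ is a sequence $x=(w_0,\dots,w_d)$ of linear orders on $I$. Simplices are composed vertex by vertex. The operad $\mathcal E$ consists of the normalized chains of $\mathcal W$, composed through the Eilenberg-Zilber shuffle map. Its degree $0$ part is $\mathcal A$.

**1.2) *Cellular operads*** — A *complete graph* $\alpha=(n_{ij},w)$ on $I$ consists of a label $n_{ij}\in\mathbb N$ for each pair in $I$ and a linear order $w$. We write $\alpha\le\alpha'$ if, for each pair, either $n_{ij}<n'_{ij}$, or $n_{ij}=n'_{ij}$ and $w,w'$ agree on this pair. Complete graphs form an operad in posets under substitution (cf. [B]). The symmetric groups act freely on them.

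A *cellular operad* is a dg operad $\mathcal P$ with a factorization $\mathcal A\to\mathcal P\to\mathcal C$ of the usual morphism and with subcomplexes $F_\alpha\mathcal P\subset\mathcal P(I)$, the *cells*. The cells increase with $\alpha$, are permuted by bijections, and satisfy
$$F_\beta\mathcal P\circ_BF_\gamma\mathcal P\subset F_{\beta\circ_B\gamma}\mathcal P,\qquad w\in F_{(0,w)}\mathcal P.$$
We write $F_n\mathcal P$ for the sum of the cells whose labels are all $<n$. We use the following terms.

- A *cellular morphism* is a morphism of dg operads, under $\mathcal A$ and over $\mathcal C$, which preserves the cells.
- $\mathcal P$ is *acyclic* if each augmentation $F_\alpha\mathcal P\to\mathbb Z$ is a quasi-isomorphism.
- $\mathcal P$ has a *weight basis* if, as a graded module, $\mathcal P=\bigoplus\mathcal P_\alpha$ equivariantly, with $\mathcal P_\alpha$ free and non-negatively graded, and $F_\alpha\mathcal P=\bigoplus_{\beta\le\alpha}\mathcal P_\beta$.

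The *weight* of a simplex $x$ is $(n_{ij},w_d)$, where $n_{ij}$ counts the changes of order of $i$ and $j$ along $x$. The simplices of weight $\le\alpha$ form $F_\alpha\mathcal W$, whose chains form $F_\alpha\mathcal E$. Appending the order $w$ of $\alpha$ to a simplex contracts this cell, so $\mathcal E$ is acyclic. The operad $F_n\mathcal E$ is a model for the chains on the little $n$-cubes (cf. [B], [BM]).

The surjection operad $\mathcal X$ of [MS] and [BF1] is also acyclic and has a weight basis. The theorem of [BF2] provides a cellular morphism $TR:\mathcal E\to\mathcal X$ and a cell-preserving chain map $TC:\mathcal X\to\mathcal E$. Both are the identity in degree $0$, and $TR\cdot TC=\mathrm{Id}$.

**1.3) *Free extensions*** — Let $V=\bigoplus V_\alpha$ be an equivariant family of positively graded free modules of finite rank, where $\alpha$ runs over the graphs with a non-zero label. Let $\mathbb F(V)$ be the free graded operad on $V$, and let $\vee$ denote the coproduct of operads.

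The operad $\mathcal A\vee\mathbb F(V)$ has a basis of *monomials*, defined up to sign. A monomial is a tree whose vertices have at least two inputs and carry either a basis element of $V$ or a linear order. No two vertices of the second kind are adjacent. The *weight* of a monomial is the composite of the weights of its vertices. Its *length* counts $1$ for a generator and $m-1$ for a linear order on $m$ inputs. Lengths add under composition.

A *free extension of $\mathcal A$* is a cellular operad whose underlying graded operad is $\mathcal A\vee\mathbb F(V)$, and whose cell $F_\alpha$ is spanned by the monomials of weight $\le\alpha$.

**1.4) Theorem** — *The operad $\mathcal E$ is a free extension of $\mathcal A$. Its generators are the non-degenerate simplices of positive dimension which have no proper factor in the sense of 2.4. Consequently the inclusions $F_m\mathcal E\subset F_n\mathcal E$, for $1\le m\le n\le\infty$, are cofibrations of dg operads. In particular, $\mathcal A\to\mathcal E$ is a cofibration.*

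Here a cofibration is a morphism with the left lifting property against surjective quasi-isomorphisms.

**1.5) Theorem** — *Let $\mathcal P$ be an acyclic cellular operad.*

*(1) There is a cellular morphism $TR_{\mathcal P}:\mathcal E\to\mathcal P$.*

*(2) Suppose that $\mathcal P$ has a weight basis. Then any such morphism has an equivariant, cell-preserving chain homotopy inverse $TC_{\mathcal P}$, and the homotopies preserve the cells. Hence $F_n\mathcal E\to F_n\mathcal P$ is a quasi-isomorphism of operads for $n=1,2,\dots,\infty$.*

*(3) If moreover $TR_{\mathcal P}$ is onto on each cell, then we can arrange that $TR_{\mathcal P}\cdot TC_{\mathcal P}=\mathrm{Id}$.*

The situation of [BF2] is the case $\mathcal P=\mathcal X$. The theorem also applies to the normalized chains on the nerve of the complete graph operad. Taking every cell equal to $\mathcal P(I)$, we see that *every $E$-infinity operad with a strictly associative product of augmentation $1$ receives a morphism from $\mathcal E$ which preserves this product.*

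**1.6) *Min-graphs and max-graphs*** — Given $\alpha=(n_{ij},w)$, number the elements of $I$ from $1$ to $r$ in the order $w$. Put
$$a_k=n_{k,k+1},\qquad D(\alpha)=a_1+\dots+a_{r-1}.$$
The function $D$ is additive under composition. We call $\alpha$ a *min-graph* if $n_{ij}=\min(a_i,\dots,a_{j-1})$ for all $i<j$. We call it a *max-graph* if $n_{ij}=\max(a_i,\dots,a_{j-1})$ for all $i<j$.

Max-graphs with labels $<n$ index the Fox-Neuwirth cells of the configuration space of $r$ points in $\mathbb R^n$. Modulo translations and dilations, the cell of $\alpha$ has dimension $D(\alpha)+r-2$.

**1.7) Theorem** — *There is an acyclic free extension $\mathcal Y$ of $\mathcal A$ with exactly one generator, of degree $D(\alpha)+r-2$, for each max-graph $\alpha$ with a non-zero label. There are maps $\pi:\mathcal E\to\mathcal Y$ and $\iota:\mathcal Y\to\mathcal E$ such that:*

*(1) both $\pi$ and $\iota$ are cellular operad morphisms, and they are the identity in degree $0$;*

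*(2) we have $\pi\iota=\mathrm{Id}$, and more precisely $\mathcal E\cong\mathcal Y\vee\mathbb F(U\oplus\delta U)$ as cellular dg operads, where $\delta:U\to\delta U$ is bijective;*

*(3) if an acyclic cellular operad $\mathcal P$ admits a cellular morphism $\mathcal P\to\mathcal E$, then $\mathcal Y$ is a cellular retract of $\mathcal P$;*

*(4) up to isomorphism, the cellular operad retracts of $\mathcal E$ are exactly the operads $\mathcal Y\vee\mathbb F(U'\oplus\delta U')$ with $\operatorname{rank}U'\le\operatorname{rank}U$ in each weight and degree.*

By Theorem 1.5, the maps $\pi$ and $\iota$ induce inverse homotopy equivalences on every $F_n$. The rank of $\mathcal Y(r)_d$ is $O(d^{\,r-2})$, because a monomial is determined by a tree and $r-1$ labels whose sum is fixed by $d$ and the tree. In arity $3$ and degree $d\ge2$, the ranks of $\mathcal E$, $\mathcal X$ and $\mathcal Y$ are respectively
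$$6\cdot5^d,\qquad 6\,(2^{d+1}-1),\qquad 6\,(3d+2).$$

The change of target in Theorem 1.7 cannot be avoided, even if the cells are ignored:

**1.8) Proposition** — *Every morphism of dg operads $F_2\mathcal X\to\mathcal E$ sends the product to $0$. In particular, $TR$ has no operad section.*

**1.9) *Remarks*** — The maps $TR$ and $TC$ have been studied further by Brumfiel and Morgan [BrM], using preferred contractions. Medina-Mardones, Pizzi and Salvatore [MPS] proved that $TC$ is a coalgebra map.

It is well known that $\mathcal E$ is not cofibrant, and one usually replaces it by a resolution (cf. [F], [M]). Theorem 1.4 says that the associativity relation in degree $0$ is the only obstruction. This is a property of chains: every simplex $x$ of $\mathcal W(2)$ satisfies $x\circ_1x=x\circ_2x$, so $\mathcal W$ is not free over its vertices.

Getzler and Jones [GJ] proposed the Fox-Neuwirth cells as generators, and Markl [M] constructed a cofibrant $E$-infinity operad on them. We do not claim that a model of this size is new. The new points in Theorem 1.7 are the splitting of $\mathcal E$, the minimality and the classification. We give no closed formula for the differential of $\mathcal Y$.

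## §2. The free decomposition

The argument is a computation of leading terms. It is modelled on the freeness of shuffle algebras [R], on Gröbner bases for operads [DK], and on the substitution decomposition of permutations [AA]. All simplices in this section are non-degenerate.

**2.1) *Steps and segments*** — Let $x=(w_0,\dots,w_d)$. The $t$-th *step* of $x$ is the non-empty set of pairs on which $w_{t-1}$ and $w_t$ differ. We say that the step *inverts* these pairs.

Write each pair in the order $w_0$, and compare pairs lexicographically by means of $w_0$. The *key* of a step is its least pair. Let $k(x)$ be the word formed by the $d$ keys. Such words are also compared lexicographically.

Cut the sequence of steps in front of each step whose key is strictly smaller than all earlier keys. The pieces are the *segments* of $x$. This is the only subdivision in which each piece begins with a least key of that piece and these first keys decrease strictly.

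**2.2) *The leading composite*** — Let $y$ and $z$ be simplices on $I/B$ and $B$. The element $y\circ_Bz$ of $\mathcal E$ is a signed sum of *shuffles*. A shuffle starts at the composite of the first vertices and interleaves the steps of $y$ and $z$. The steps of $z$ invert only pairs inside $B$, and those of $y$ invert no pair inside $B$. Hence distinct shuffles are distinct non-degenerate simplices. They all have the same weight, the composite of the weights of $y$ and $z$.

In a shuffle, a step of $z$ keeps its key. The key of a step of $y$ is changed by replacing $B$ with its first element, which preserves the order of keys. A key coming from $y$ never equals a key coming from $z$.

Let $y*_Bz$ be the shuffle which lists the segments of $y$ and $z$ in decreasing order of their first keys. By 2.1, its segments are exactly those of $y$ and $z$. An iterated $*$-composite therefore lists the segments of all its terms in decreasing order of first keys, however it is bracketed. Thus $*$ makes the non-degenerate simplices into an operad in sets, which we denote by $\mathcal S$.

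**2.3) Lemma** — *Let $y',z'$ have the same first vertices and dimensions as $y,z$, with $k(y')\le k(y)$ and $k(z')\le k(z)$. Then every shuffle $x$ of $y'$ and $z'$ satisfies $k(x)\le k(y*_Bz)$. Equality requires that $k(y')=k(y)$, that $k(z')=k(z)$, and that $x$ use the same interleaving as $y*_Bz$.*

*Proof:* For a fixed interleaving, the shuffled word is strictly increasing in each of the two words. So it suffices to compare the shuffles of $y$ and $z$.

Consider a step of $y*_Bz$. Its key is at least the first key of its segment. That first key is strictly larger than the key of the next unused step of the other simplex, since this step begins a later segment. So $y*_Bz$ always takes the larger of the two available keys. Any other shuffle takes the smaller one at the first place where it differs. ∎

**2.4) *Factors*** — A non-empty subset $B\subset I$ is a *factor* of $x$ if:

- $B$ is an interval of every $w_t$; and
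- each segment of $x$ either inverts only pairs inside $B$, or inverts no pair inside $B$.

In this case we form $x|B$ and $x/B$ by restricting to $B$ or collapsing $B$, and deleting repeated vertices. By 2.1, their segments are the segments of $x$ of the first and second kind respectively. Therefore $x=(x/B)*_B(x|B)$. Conversely, $B$ is a factor of $y*_Bz$, and we recover $y$ and $z$ in this way.

Let $G$ be the set of simplices of positive dimension which have no proper factor. For example, $(123,213,321)$ has a single segment and lies in $G$. The simplex $(123,312,321)$ has two segments and the factor $\{1,2\}$.

**2.5) Lemma** — *The operad $\mathcal S$ is the coproduct of the operad of linear orders and the free operad on $G$.*

*Proof:* Let $\varphi$ be the canonical morphism from this coproduct to $\mathcal S$. We show by induction on $|I|$ that $\varphi$ is bijective. A simplex of arity $\ge2$ with no proper factor is an element of $G$ or a linear order on two elements. It has exactly one preimage, because the image of a composite has a proper factor.

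Now let $x$ have a proper factor. For each such factor $B$, put
$$\ell_B=\varphi^{-1}(x/B)\circ_B\varphi^{-1}(x|B).$$
These elements are exactly the preimages of $x$. We must show that $\ell_B=\ell_{B'}$ for any two proper factors.

Suppose first that $B\subset B'$. Then $B$ is a factor of $x|B'$, and $B'/B$ is a factor of $x/B$. By induction, $\ell_B$ and $\ell_{B'}$ both equal the composite of the preimages of $x/B'$, $(x|B')/B$ and $x|B$. If $B$ and $B'$ are disjoint, the same argument applies to $(x/B)/B'$, $x|B$ and $x|B'$.

In the remaining case, the sets
$$B_1=B\setminus B',\qquad B_2=B\cap B',\qquad B_3=B'\setminus B$$
are non-empty. In each $w_t$ they are consecutive intervals, in this order or the reverse one. A step passing from one order to the other would invert both a pair inside $B$ and a pair not inside $B$. This is excluded. Hence no step inverts a pair which joins two different sets $B_i$.

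A segment which inverts a pair inside $B_1$ inverts only pairs inside $B$ and no pair inside $B'$. So it inverts only pairs inside $B_1$. The same holds for $B_3$ by symmetry, and for $B_2$ because $B_2=B\cap B'$. It follows that $B_1$, $B_2$, $B_3$ and $B\cup B'$ are factors of $x$.

Each of these four sets is nested with or disjoint from both $B$ and $B'$. If one of them is proper, the first case gives $\ell_B=\ell_{B'}$. Otherwise $|I|=3$ and $x$ has no step. Then $\ell_B=\ell_{B'}$ is the associativity relation. ∎

**2.6) *Proof of Theorem 1.4*** — Consider the morphism of graded operads $\mathcal A\vee\mathbb F(\mathbb ZG)\to\mathcal E$. By Lemma 2.3 and induction on the length, a monomial $T$ is sent to $\pm\varphi(T)$ plus simplices with the same first vertex, dimension and weight and a strictly smaller word of keys.

There are finitely many simplices of each weight. By Lemma 2.5, the morphism is given in each weight by a triangular matrix with diagonal entries $\pm1$. So it is an isomorphism which respects weights. The assertion on cofibrations is proved in 3.1. ∎

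## §3. The morphisms

The following lifting argument is standard. Its form for complete graph cells is taken from [F].

**3.1) Lemma** — *Let $\mathcal Q$ be a free extension of $\mathcal A$. Let $p:\mathcal P'\to\mathcal P$ be a cellular morphism which is a surjective quasi-isomorphism on each cell. Then every cellular morphism $f:\mathcal Q\to\mathcal P$ lifts to a cellular morphism $g:\mathcal Q\to\mathcal P'$.*

*Proof:* We define $g$ on generators, by induction on the arity and then on the degree. The symmetric groups act freely on weights, so it suffices to treat one weight $\alpha$ in each orbit.

Let $v$ be a basis element of $V_\alpha$. The element $\delta v\in F_\alpha\mathcal Q$ involves only $\mathcal A$ and earlier generators. So $g(\delta v)$ is already defined. It is a cycle of $F_\alpha\mathcal P'$ lying over $\delta f(v)$. Since $p$ is onto with acyclic kernel on this cell, there is $y\in F_\alpha\mathcal P'$ with $\delta y=g(\delta v)$ and $p(y)=f(v)$. Put $g(v)=y$. ∎

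The operad $F_n\mathcal E$ is spanned by the monomials whose vertices all have labels $<n$. So it is obtained from $F_m\mathcal E$ by freely adjoining generators, on which the symmetric groups act freely. The same induction, with the cells omitted, shows that $F_m\mathcal E\subset F_n\mathcal E$ is a cofibration.

**3.2) *Proof of Theorem 1.5*** — Give $\mathcal C$ the cells $F_\alpha\mathcal C=\mathbb Z$. Assertion (1) is Lemma 3.1 applied to the augmentation $\mathcal P\to\mathcal C$.

The induction on the degree in 3.1 also works for equivariant, cell-preserving chain maps whose source has a weight basis. Such a map lifts along $p$. Two lifts $g,g'$ are joined by a homotopy of the same kind, with values in $\ker p$. Indeed, for a basis element $v$ of weight $\alpha$, we take $h(v)$ to bound the cycle $g(v)-g'(v)-h(\delta v)$ in the acyclic complex $\ker p\cap F_\alpha\mathcal P'$.

We obtain $TC_{\mathcal P}$ by lifting $\mathcal P\to\mathcal C$ to $\mathcal E$. Each of the two composites lifts the same augmentation as the identity, which gives (2). For (3), lift the identity of $\mathcal P$ along $TR_{\mathcal P}$ instead. ∎

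**3.3) *Proof of Proposition 1.8*** — Let $\mu=(1,2)$ and $\kappa=(1,2,1)$ in $F_2\mathcal X$. We have $\delta\kappa=\pm(\mu-\mu^{op})$ and the Hirsch formula
$$\kappa\circ_1\mu=\pm\mu(\kappa(1,3),2)\pm\mu(1,\kappa(2,3)).$$
Given a morphism $f$, write $f(\mu)=a\,(12)+b\,(21)$ and $f(\kappa)=c\,(12,21)+c'\,(21,12)$. The image of the left-hand side is
$$ca\,(123,312)+cb\,(213,321)+c'a\,(312,123)+c'b\,(321,213).$$
Each of these four edges inverts two pairs. The image of the right-hand side involves only edges which invert one pair. So the four coefficients vanish.

If $f(\mu)\ne0$, then $f(\kappa)=0$, and hence $a=b$. But no non-zero multiple of $(12)+(21)$ is associative. ∎

## §4. The homology of the generators

**4.1) *Graded pieces*** — For a free extension $\mathcal Q$, let $F_{<\alpha}\mathcal Q$ be the sum of the cells $F_\beta\mathcal Q$ with $\beta<\alpha$. Put $\mathrm{gr}_\alpha\mathcal Q=F_\alpha\mathcal Q/F_{<\alpha}\mathcal Q$. These complexes form a dg operad. It has the same monomials as $\mathcal Q$, and its differential is the weight-preserving part of $\delta$.

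Let $\mathcal P$ be any cellular operad, and let $\alpha$ have a non-zero label. We define $\Gamma_\alpha(\mathcal P)$ as the quotient of $F_\alpha\mathcal P$ by the smaller cells and by the composites $F_\beta\mathcal P\circ_BF_\gamma\mathcal P$, where $B$ is proper and $\beta\circ_B\gamma=\alpha$. For a free extension, $\Gamma_\alpha$ is the module $V_\alpha$ with the induced differential.

We use the following *comparison principle*. A cell-preserving map of free extensions which is a homology isomorphism on all cells is also one on each $\mathrm{gr}_\alpha$.

To prove it, we show that the map is a homology isomorphism on $F_L=\sum_{\beta\in L}F_\beta$ for every finite down-closed set $L$ of weights, by induction on $|L|$. If $L$ has a greatest element, this is the hypothesis. Otherwise, take $\alpha$ maximal in $L$ and use the Mayer-Vietoris sequence of $F_{L\setminus\{\alpha\}}$ and $F_\alpha$, whose intersection is $F_{<\alpha}$. The five lemma then gives the claim. The same proof applies to spaces whose points have weights, when the cells are all subcomplexes or all open sets.

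**4.2) Lemma** —

*(1) The homology of $\mathrm{gr}_\alpha\mathcal E$ is $\mathbb Z$, in degree $D(\alpha)$, if $\alpha$ is a min-graph. It is zero otherwise.*

*(2) If $\beta\circ_B\gamma$ is a min-graph, then so are $\beta$ and $\gamma$, and the composite of their generating classes is a generating class.*

Assertion (1) is known in another language. The complex $\mathrm{gr}_\alpha\mathcal E$ is a summand of the magnitude complex of the permutohedron graph, whose homology was computed by Koizumi [K]; see also Benson [Be] on the nilCoxeter algebra. We give a proof which also yields (2). The stratification of configurations that we use is classical (cf. [BM]).

*Proof of (1):* Number $I$ as in 1.6, and choose $M$ larger than all labels of $\alpha$. Consider configurations $\xi=(\xi_1,\dots,\xi_r)$ of distinct points of $\mathbb R^M$, with coordinates indexed by $0,\dots,M-1$. The *weight* of $\xi$ consists of the lexicographic order of its points and, for each pair, the index of the first coordinate in which the two points differ. This weight is a min-graph. The configurations whose weight is a given min-graph with labels $<M$ form a non-empty convex set.

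Let $O_\alpha$ be the set of configurations of weight $\le\alpha$. It is defined by the following condition for each $i<j$:

> the vector $\xi_j-\xi_i$ has a non-zero coordinate of index $<n_{ij}$, or its coordinate of index $n_{ij}$ is positive.

So $O_\alpha$ is open. It is also contractible. For $m=M-1,\dots,0$ in turn, move the $m$-th coordinate of every $\xi_i$ linearly to the value $i$. During this move, a pair with $n_{ij}>m$ already has a positive coordinate of index $n_{ij}$. A pair with $n_{ij}\le m$ keeps its condition. The same argument applies to $O_\beta$ for each $\beta\le\alpha$.

The set $Z=O_\alpha\setminus O_{<\alpha}$ is empty unless $\alpha$ is a min-graph. In that case, define a linear surjection
$$\nu:(\mathbb R^M)^r\to\prod_k\mathbb R^{a_k}=\mathbb R^{D(\alpha)},$$
whose $k$-th block consists of the coordinates of index $<a_k$ of $\xi_{k+1}-\xi_k$. Since $n_{ij}=\min(a_i,\dots,a_{j-1})$, we have $Z=O_\alpha\cap\ker\nu$. This is a non-empty convex open subset of $\ker\nu$. By excision, $\nu$ induces an isomorphism
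$$H_*(O_\alpha,O_{<\alpha})\cong H_*(\mathbb R^{D(\alpha)},\mathbb R^{D(\alpha)}\setminus0).$$

We now compare with $\mathcal W$. A point with barycentric coordinates $(t_0,\dots,t_d)$ in a simplex $(w_0,\dots,w_d)$ defines a step function $w(s)$ on $[0,1]$. It takes the values $w_0,\dots,w_d$ on successive intervals of lengths $t_0,\dots,t_d$. Let $p_i(s)$ be the position of $i$ in $w(s)$, and put
$$\Phi_i=\Big(\int_0^1p_i(s)\,s^m\,ds\Big)_{0\le m<M}.$$
This defines a continuous map $\Phi:|\mathcal W(I)|\to(\mathbb R^M)^r$.

Let $f$ be a nowhere zero step function with sign changes at $s_1,\dots,s_n$ and with last sign $\epsilon$. Then $\epsilon\int f(s)\prod_l(s-s_l)\,ds>0$. This gives the classical fact:

> $(\dagger)$ if the moments of $f$ of orders $0,\dots,n-1$ vanish, then its moment of order $n$ is non-zero and has the sign $\epsilon$.

Applied to $f=p_j-p_i$, this shows that $\Phi$ maps $|F_\beta\mathcal W|$ into $O_\beta$ for every $\beta\le\alpha$. Both spaces have the homology of a point. By the comparison principle, $\Phi$ induces an isomorphism $H_*(\mathrm{gr}_\alpha\mathcal E)\cong H_*(O_\alpha,O_{<\alpha})$. ∎

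*Proof of (2):* The graphs $\beta$ and $\gamma$ are restrictions of a min-graph, so they are min-graphs. Every min-graph is a composite of binary graphs: cut at a gap of least label and use induction. So it suffices to show that, for *any* decomposition of a min-graph $\alpha$ into binary graphs, the composite of the binary classes generates $H_*(\mathrm{gr}_\alpha\mathcal E)$.

Such a decomposition has one vertex for each gap $k$, carrying the binary graph $e_k$ of label $a_k$. Composition, followed by $\nu\Phi$, gives a map of pairs
$$\prod_k\big(|F_{e_k}\mathcal W|,|F_{<e_k}\mathcal W|\big)\longrightarrow\big(|F_\alpha\mathcal W|,|F_{<\alpha}\mathcal W|\big)\longrightarrow\big(\mathbb R^{D(\alpha)},\mathbb R^{D(\alpha)}\setminus0\big).$$
Its $k$-th block consists of the first $a_k$ moments of $p_{k+1}-p_k$. This function has everywhere the same sign as the function $\epsilon_k(s)=\pm1$ which records the order at the vertex $k$.

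Deform $p_{k+1}-p_k$ linearly to $\epsilon_k$, for all $k$. If the $k$-th coordinate of a point lies in $|F_{<e_k}\mathcal W|$, then $\epsilon_k$ has fewer than $a_k$ sign changes. By $(\dagger)$, the $k$-th block then stays non-zero. So we have a homotopy of maps of pairs.

It ends at the product of the maps $\nu\Phi$ attached to the graphs $e_k$. These are homology isomorphisms by the proof of (1). We conclude by the Künneth theorem, since the shuffle map induces the cross product. ∎

**4.3) *The bar complex*** — A *block* of $\alpha$ is a subset $B$ such that $\alpha=\beta\circ_B\gamma$ for some $\beta$ and $\gamma$. A *nest* is a set $N$ of proper blocks, any two of which are nested or disjoint. It decomposes $\alpha$ along a tree into $|N|+1$ graphs $\alpha_v$.

The part of weight $\alpha$ of the operadic bar construction of $\mathrm{gr}\,\mathcal Q$ is
$$\mathrm{Bar}_\alpha(\mathcal Q)=\bigoplus_N\ \bigotimes_v\ \Sigma\,\mathrm{gr}_{\alpha_v}\mathcal Q.$$
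Its differential is the sum of the internal differential and of the *contraction* differential. The latter removes one member of $N$ and composes the two adjacent factors, with a sign.

**4.4) Lemma** — *If $\mathcal Q$ is a free extension and $\alpha$ has a non-zero label, then the natural projection $\mathrm{Bar}_\alpha(\mathcal Q)\to\Sigma\Gamma_\alpha(\mathcal Q)$ is a quasi-isomorphism.*

*Proof:* By filtering by the internal degree, we may keep only the contraction differential. The complex then has a basis of pairs $(T,N)$, where $T$ is a monomial of weight $\alpha$. Each member of $N$ is the set of leaves above an internal edge of $T$, or above consecutive inputs of a vertex carrying a linear order. The differential does not change $T$.

Suppose that $T$ has an internal edge, and let $B$ be the set of leaves above it. Then $B$ can be added to any of these nests. Removing $B$ is a bijection from the nests containing $B$ to the others. So the summand of $T$ is the cone of an isomorphism.

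If $T$ has no internal edge, it is a generator, because $\alpha$ has a non-zero label. Then $N$ is empty. These terms form a basis of $\Sigma\Gamma_\alpha(\mathcal Q)$. ∎

**4.5) Lemma** — *Let $\alpha$ have a non-zero label. The homology of $\Gamma_\alpha(\mathcal E)$ is $\mathbb Z$, in degree $D(\alpha)+r-2$, if $\alpha$ is a max-graph. It is zero otherwise.*

*Proof:* Filter $\mathrm{Bar}_\alpha(\mathcal E)$ by $|N|$. Call a nest *admissible* if all its graphs $\alpha_v$ are min-graphs. By Lemma 4.2, the page $E^1$ has one generator for each admissible nest, in degree $D(\alpha)+|N|+1$. The differential $d^1$ removes one member of $N$, with coefficient $\pm1$ if the result is admissible and $0$ otherwise. The later differentials vanish for degree reasons.

If there is no admissible nest, the homology is zero. In that case $\alpha$ is not a max-graph, since max-graphs are composites of binary graphs.

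Otherwise $\alpha$ is a composite of binary graphs. Merging adjacent vertices of equal label, we represent $\alpha$ by a planar tree with labelled vertices, in which adjacent labels are different. The label $n_{ij}$ is that of the vertex where $i$ and $j$ meet.

The blocks of $\alpha$ are the unions of consecutive inputs of a vertex. Indeed, let $v$ be the root of the smallest subtree containing a block $B$ with $|B|\ge2$. Suppose that $B$ contains only part of the leaves of an input subtree of $v$, with root $v'$. Then some $i\in B$ and $j\notin B$ meet at $v'$, while some $i'\in B$ meets $j$ at $v$. This gives $n_{ij}\ne n_{i'j}$, which is impossible for a block.

Call an internal edge *ascending* if the label increases away from the root, and *descending* otherwise. A tree of this kind represents a min-graph exactly when all its edges ascend, and a max-graph exactly when they all descend. The internal edges of the trees of the $\alpha_v$ are the edges not in $N$. Hence a nest is admissible exactly when it contains all descending edges.

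If there is an ascending edge, adding or removing it preserves admissibility. Then $(E^1,d^1)$ is the cone of an isomorphism, and the homology is zero.

It remains to treat a max-graph. An admissible nest then consists of all internal edges, together with a partial bracketing of the inputs of each vertex. The partial bracketings of $m$ inputs are the simplices of the $(m-3)$-sphere dual to the boundary of the associahedron. So the admissible nests are the simplices, the empty one included, of a join of spheres.

The differential $d^1$ has coefficient $\pm1$ on each facet, and its square is zero. The top cycles on the boundary of a simplex form a group of rank one. We can therefore change the signs of the generators, by induction on dimension, so that $d^1$ becomes the augmented simplicial differential.

The homology is thus $\mathbb Z$, carried by the maximal nests, for which $|N|=r-2$. It lies in degree $D(\alpha)+r-1$. We conclude by Lemma 4.4. ∎

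## §5. The smallest retract

We follow the pattern of Sullivan's splitting into a minimal part and a contractible part [S]. A free extension is *minimal* if every $\Gamma_\alpha$ has zero differential.

**5.1) Lemma** — *Let $\mathcal Q$ be a free extension. Take an equivariant family of homogeneous elements of the cells $F_\alpha\mathcal Q$ which projects to a basis of each $\Gamma_\alpha(\mathcal Q)$. Then $\mathcal Q$ is a free extension on these elements.*

*Proof:* Modulo smaller weights and greater lengths, the substitution of the new generators is an invertible linear change of basis at each vertex. Only finitely many weights and lengths occur in a cell. So the substitution is bijective on each cell. ∎

**5.2) Lemma** — *Let $\mathcal Q$ be a free extension such that each $H_*(\Gamma_\alpha(\mathcal Q))$ is a free module. Then $\mathcal Q\cong\mathcal Q'\vee\mathbb F(U\oplus\delta U)$, where $\mathcal Q'$ is a minimal free extension whose generators correspond to a basis of this homology. The projection $\mathcal Q\to\mathcal Q'$ is a quasi-isomorphism on each cell.*

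*Proof:* The complex $\Gamma_\alpha(\mathcal Q)$ and its homology are free. So it splits as $H_\alpha\oplus U_\alpha\oplus\delta U_\alpha$, with zero differential on $H_\alpha$ and with $\delta$ injective on $U_\alpha$. We choose a splitting for one weight in each orbit and extend it equivariantly.

Regard $H$ and $U$ as submodules of $V\subset\mathcal Q$, and let $\delta U$ now denote the image of $U$ under the full differential of $\mathcal Q$. By Lemma 5.1, $H\oplus U\oplus\delta U$ is a new module of free generators.

The ideal $J$ generated by $U\oplus\delta U$ is stable under $\delta$. The quotient $\mathcal Q'=\mathcal Q/J$ is a minimal free extension on $H$. The projection $\pi$ is onto on each cell. Its kernel on $F_\alpha\mathcal Q$ is spanned by the monomials of weight $\le\alpha$ which involve $U\oplus\delta U$.

Filter this kernel by weight and then by length. For $h\in H$, each term of $\delta h$ has smaller weight or has length $\ge2$. So only $u\mapsto\delta u$ remains in the associated graded complex. This complex is a direct sum of tensor products, each with a contractible factor $U_\beta\oplus\delta U_\beta$. Hence the kernel is acyclic.

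Lemma 3.1 now gives a cellular section $\iota$ of $\pi$. We have $\iota(h)\equiv h$ modulo $J$. By Lemma 5.1, $\iota(H)\oplus U\oplus\delta U$ freely generates $\mathcal Q$ over $\mathcal A$. This is the required coproduct decomposition of dg operads. ∎

**5.3) Lemma** — *A cellular morphism between acyclic free extensions induces a quasi-isomorphism on each $\Gamma_\alpha$. If both extensions are minimal, it is a cellular isomorphism.*

*Proof:* The morphism is a quasi-isomorphism on each cell. By 4.1 it is one on each $\mathrm{gr}_\alpha$, and hence on each $\mathrm{Bar}_\alpha$. Lemma 4.4 gives the first assertion. In the minimal case the maps on the $\Gamma_\alpha$ are isomorphisms, and Lemma 5.1 applies. ∎

**5.4) *Proof of Theorem 1.7*** — By Theorem 1.4 and Lemma 4.5, we can apply Lemma 5.2 to $\mathcal E$. Let $\mathcal Y$ be the minimal part. This gives the list of generators and assertions (1) and (2).

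For (3), let $t:\mathcal P\to\mathcal E$ be a cellular morphism. Lemma 3.1 gives a cellular morphism $g:\mathcal Y\to\mathcal P$. By Lemma 5.3, $\pi tg$ is an automorphism of $\mathcal Y$. So $\mathcal Y$ is a retract of $\mathcal P$.

For (4), the listed operads are retracts, since we can identify $U'$ with a direct summand of $U$. Conversely, let $t:\mathcal P\to\mathcal E$ and $q:\mathcal E\to\mathcal P$ be cellular morphisms with $qt=\mathrm{Id}$. Then $\mathcal P$ is acyclic, and $\Gamma_\alpha(\mathcal P)$ is a direct summand of $\Gamma_\alpha(\mathcal E)$.

Lift a basis of $\Gamma_\alpha(\mathcal P)$ to $F_\alpha\mathcal P$, and call its span $V'_\alpha$. Lift a basis of $\ker\Gamma_\alpha(q)$ to $F_\alpha\mathcal E$, apply $\mathrm{Id}-tq$, and call the span $V''_\alpha$. We make these choices equivariantly. By Lemma 5.1, $tV'\oplus V''$ freely generates $\mathcal E$ over $\mathcal A$.

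The map $\mathcal A\vee\mathbb F(V')\to\mathcal P$ is injective, because its composite with $t$ is. It is onto on each cell, because $q$ is onto on cells and kills $V''$. So $\mathcal P$ is a free extension.

Lemma 5.2 now gives $\mathcal P\cong\mathcal Y'\vee\mathbb F(U'\oplus\delta U')$, with $\mathcal Y'$ minimal and acyclic. By Lemmas 3.1 and 5.3, $\mathcal Y'\cong\mathcal Y$. Finally, the rank of $U'_\alpha$ in a given degree is the rank of the differential of $\Gamma_\alpha(\mathcal P)$ in that degree. It is at most the corresponding rank for $\Gamma_\alpha(\mathcal E)$. ∎

## §6. Units

Let $\mathcal A_+$, $\mathcal C_+$ and $\mathcal E_+$ be the usual extensions with $\mathbb Z$ in arity $0$. In the presence of units we retain the filtration $F_n$, but we do not claim that the individual cells are preserved.

**6.1) Proposition** —

*(1) Let $\mathcal A_+\to\mathcal P\to\mathcal C_+$ be a factorization of the usual morphism, in which the second map is a quasi-isomorphism. Then $\mathcal A_+\to\mathcal P$ extends to $\mathcal E_+$.*

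*(2) The operad $\mathcal Y$ has an extension $\mathcal Y_+$, with $\mathbb Z$ in arity $0$, which is an operad retract of $\mathcal E_+$ under $\mathcal A_+$. Both morphisms preserve the filtration $F_n$.*

*Proof:* Let $\partial_i$ be the insertion of the unit at the input $i$. Let $s_i$ multiply an operation on the right by a new variable $i$. These are chain maps which preserve $F_n$. They satisfy $\partial_is_i=\mathrm{Id}$ and $\partial_js_i=s_i\partial_j$ for $j\ne i$, and the $\partial_i$ commute with each other.

We repeat the proof of Lemma 3.1 for operads under $\mathcal A_+$. We omit the cells for (1), and we use the filtration $F_n$ in their place for (2). After choosing $y$ for a generator $v$, we make the replacements
$$y\longleftarrow y+s_i\big(g(\partial_iv)-\partial_iy\big),\qquad i=1,\dots,r,$$
one after the other. By induction, the term in parentheses is a cycle in $\ker p$. It is killed by each $\partial_j$ with $j<i$. So the replacements change neither $\delta y$ nor $p(y)$. At the end, $\partial_iy=g(\partial_iv)$ for all $i$. The resulting lift commutes with the insertion of units. This proves (1).

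For (2), note that $U$ vanishes in arity $2$, where each $\Gamma_\alpha(\mathcal E)$ has rank one. Replace one basis element $u$ in each orbit of a basis of $U$ by
$$\tilde u=(\mathrm{Id}-s_r\partial_r)\cdots(\mathrm{Id}-s_1\partial_1)\,u,$$
and extend equivariantly. Then $\partial_i\tilde u=0$ for all $i$. If $u\in F_n\mathcal E$, then $\tilde u-u$ and $\delta\tilde u-\delta u$ are decomposable in $F_n\mathcal E$. Filtering by length, we obtain a decomposition $\mathcal E=\iota(\mathcal Y)\vee\mathbb F(\tilde U\oplus\delta\tilde U)$ which restricts to each $F_n\mathcal E$.

The ideal generated by $\tilde U\oplus\delta\tilde U$ is stable under the $\partial_i$. So the quotient $\mathcal Y_+$ of $\mathcal E_+$ by this ideal is an extension of $\mathcal Y$. The projection is a surjective quasi-isomorphism on each $F_n$, since its kernel is a sum of tensor products with a contractible factor. The lifting argument above gives a section. ∎
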